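\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CHP}{\mathcal{C}_{\rm HP}}
\newcommand{\CG}{\mathcal{C}_{\Gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{\bf keV Sterile Neutrino Dark Matter from Singlet Scalar Decays:\\ The Coldest Possible Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Singlet scalar decays can produce keV sterile neutrino Dark Matter with a wide variety of non-thermal spectra. Outside limiting cases, these spectra are known only from numerical solutions of a nonlinear Boltzmann equation. We prove that, for the system of equations of Merle and Totzauer, a single closed-form spectrum,
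$f_*(x)\propto x^{-1/2}e^{-x/2}[K_1(x/2)-K_0(x/2)]$ with $x=p/T$,
is colder than every solution. For all values of the Higgs portal coupling and of the decay width, the fraction of sterile neutrinos below any given momentum is at most the fraction in $f_*$. The result covers freeze-in, freeze-out and all intermediate cases, including spectra with two peaks. It implies $\av{x}\ge5/4$ and $\av{x^2}\ge175/64$, and it is optimal. For frozen-in scalars we extend the bound $\av{x}\ge5/4$ to any scalar mass, any temperature-independent pair-production amplitude and a varying number of degrees of freedom. In the non-relativistic linear theory of structure growth, we also obtain a coupling-independent upper envelope for the transfer function. With the usual approximate matching of velocity dispersions, a thermal-relic limit of $5.7$~keV becomes $m_N\gtrsim9.7$~keV throughout the coupling plane of a heavy scalar.
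\end{abstract}

\section{Introduction}

Dark Matter (DM) accounts for most of the matter in the Universe~\cite{Planck}, but we do not know which particle it consists of. One well-studied candidate is a sterile neutrino with a mass in the keV range~\cite{WhitePaper}. Such a light particle streams over galactic distances, so its viability depends on the momenta with which it was produced.

The oldest production mechanisms use active-sterile oscillations, without~\cite{DW} or with~\cite{SF} a lepton asymmetry, and are strongly constrained by X-ray and structure formation data. Decays of a singlet scalar, $S\to NN$, offer an alternative that needs no mixing. The scalar may be the inflaton~\cite{ST}, it may thermalise through a Higgs portal~\cite{Kusenko,PK}, or it may freeze in~\cite{MNS,AS}.

Merle and Totzauer~\cite{MT} treated all regimes of the Higgs portal case at the level of distribution functions. They gave formulas for limiting cases, solved the nonlinear kinetic equation numerically elsewhere, and found spectra with two peaks, for which the average momentum is a poor guide. K\"onig, Merle and Totzauer~\cite{KMT} extended the numerical treatment to light scalars and to a varying number of degrees of freedom. Related two-step models have recently been studied numerically in Ref.~\cite{CH}. Analytical spectra are available for freeze-in directly from the plasma~\cite{HT,BHNT,DL,BGP}, where the decay of a thermal parent into two light particles gives $\av{p/T}=5/2$. For a frozen-in scalar that decays quickly, Heeck and Teresi~\cite{HT} quote values down to about $1$. Xu, Yang and Zhang~\cite{XYZ} have derived sharp bounds on the free-streaming distance of a spectrum whose first two moments are given.

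These works leave open how cold the mechanism can be. A scan tests finitely many points, and the limiting formulas do not control the regions between them. A bound on the average momentum alone would not settle the matter either, since a large average can come from a small hot component on top of a very cold one.

In this paper we answer the question for the full nonlinear system of Ref.~\cite{MT}. We find the coldest spectrum in closed form and prove that it bounds every quantile of every solution. To our knowledge, neither the closed form nor a bound valid for all couplings has appeared before. The main step is a monotonicity property of the kinetic equation, which we prove without assuming that the scalar is close to, or far from, equilibrium. All results are analytical. They are exact statements about the stated kinetic equations, whose physical approximations we discuss in Sec.~\ref{sec:validity}.

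Section~\ref{sec:overview} explains the results in simple terms, and Sec.~\ref{sec:kinetic} sets up the equations. The bounds are derived in Sec.~\ref{sec:analytical}. We turn to structure formation in Sec.~\ref{sec:structure} and to mass limits in Sec.~\ref{sec:results}, before concluding in Sec.~\ref{sec:conclusions}. Two technical lemmas are proved in Appendices~\ref{app:branching} and~\ref{app:birth}.

\section{The setting and an overview of the results}\label{sec:overview}

We add a real scalar $S$ and a sterile neutrino $N$ to the Standard Model, with interactions
\begin{equation}
 \mathcal L\supset-\Big(\frac y2\,S\,\overline{N^c}N+{\rm h.c.}\Big)-2\lambda\,(H^\dagger H)S^2 .
\end{equation}
The portal creates and annihilates scalars in pairs, and the Yukawa coupling lets them decay with a width $\Gamma$. Writing the Hubble rate as $T^2/M_0$, the problem depends on two numbers~\cite{MT},
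\begin{equation}
 \CHP=\frac{M_0}{m_S}\frac{\lambda^2}{16\pi^3},\qquad \CG=\frac{M_0\Gamma}{m_S^2}.
\end{equation}
The scalar freezes in for $\CHP\ll1$ and thermalises for $\CHP\gg1$.

The origin of the bound is easy to describe. Averaged over the radiation era, a scalar pair is created with an energy of $5T$. If both scalars decay at once, four sterile neutrinos share this energy, and $\av{p/T}=5/4$. Two effects modify this picture. First, a scalar lives for a finite time, during which its mass grows relative to the temperature. This can only heat the decay products. Second, a scalar may annihilate before it decays. This changes the spectrum by selecting among the scalars, and it could in principle favour cold ones.

We will show that it never does. Scalars that are created later, or with a larger momentum, are always more likely to decay, and they are also the ones with hotter decay products. The difficulty is that the annihilation rate depends on the unknown solution. Moreover, the equation has no simple comparison principle, because removing scalars of one momentum helps those of all other momenta to survive.

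\section{The kinetic equations}\label{sec:kinetic}

We use the time variable $r=m_S/T$. The momenta of the scalar and of the sterile neutrino, in units of $T$, are $z$ and $x$, and $E=\sqrt{z^2+r^2}$. As in Ref.~\cite{MT}, we take Maxwell-Boltzmann statistics, a constant number $g_*$ of degrees of freedom, $m_h/m_S\to0$, and no initial abundance. The scalar then obeys\footnote{The limiting form of the function $\mathcal F$ in Appendix~A of Ref.~\cite{MT} should read $4\pi rK_1(r)$. The factor $r$ is present in the freeze-in solution given there.}
\begin{equation}
 \frac{\partial f_S}{\partial r}=\frac1E\Big[\CHP W(r)\,e^{-E}-\kappa(r)f_S\Big],\qquad
 \kappa(r)=\CG r^2+\CHP I(r),
 \label{eq:scalar}
\end{equation}
where
\begin{equation}
 I(r)=\int_0^\infty\!\dd z\,\frac{z^2}{E}f_S(z,r),\qquad
 W(r)=\int_0^\infty\!\dd z\,\frac{z^2}{E}e^{-E}=rK_1(r)\le1 .
\end{equation}
Here $K_\nu$ are the modified Bessel functions of the second kind. The final sterile neutrino distribution is~\cite{ST,PK,MT}
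\begin{equation}
 f_N(x)=\frac{2\CG}{x^2}\int_0^\infty\!\dd r\,r^2\int_{|x-r^2/(4x)|}^\infty\!\dd z\,\frac zE\,f_S(z,r).
 \label{eq:master}
\end{equation}
Brackets $\av{\cdot}$ denote averages with the normalised weight $x^2f_N(x)$.

Equation~\eqref{eq:scalar} is equivalent to
\begin{equation}
 f_S(z,r)=\CHP\int_0^r\!\dd r_0\,W(r_0)\frac{e^{-E_0}}{E_0}
 \exp\left[-\int_{r_0}^r\!\dd r'\,\frac{\kappa(r')}{E(z,r')}\right],
 \label{eq:duhamel}
\end{equation}
with $E_0=E(z,r_0)$. It has a unique non-negative solution. Indeed, inserting any continuous $I\ge0$ on the right gives $0<f_S\le\CHP\,re^{-z}/z$, and hence a new function $I\le\CHP\,r$. If two inputs differ by $\delta I$, the outputs differ by at most $\CHP^2\int_0^r|\delta I|\,\dd r'$, so Picard iteration converges. For $r>0$, the same bound on $f_S$ and $E\ge r$ allow us to differentiate $I$ twice under the integral.

It is useful to read these equations as the history of a single scalar. The total number of scalars created is $c\,\CHP$, where
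\begin{equation}
 c=\int_0^\infty\!\dd r\,W^2=\frac{3\pi^2}{32}.
\end{equation}
Each history consists of four steps.
\begin{enumerate}
\item The scalar is created at time $r_0$ with momentum $z$, with probability density $W(r_0)z^2e^{-E_0}/(cE_0)$.
\item It is removed at the time $R$ defined by $\int_{r_0}^R\dd r\,\kappa/E=\mathcal E$, where $\mathcal E$ is an independent exponential variable with unit mean. Since $\CG>0$, the time $R$ is finite.
\item The removal is a decay with probability $b(R)$, and otherwise an annihilation, where
\begin{equation}
 b(r)=\frac{\CG r^2}{\CG r^2+\CHP I(r)} .
\end{equation}
\item In a decay, a sterile neutrino receives the momentum
\begin{equation}
 X=B(z,R)+zU,\qquad B(z,r)=\tfrac12(E-z),
 \label{eq:X}
\end{equation}
where $U$ is independent and uniform on $[0,1]$.
\end{enumerate}
By Eq.~\eqref{eq:duhamel}, the joint density of $(z,R)$ is $z^2\kappa f_S/(c\,\CHP E)$. The lower limit in Eq.~\eqref{eq:master} is equivalent to $B\le x\le B+z$. Therefore, with $\EE$ denoting the average over histories, every function $\psi$ satisfies
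\begin{equation}
 \int_0^\infty\!\dd x\,x^2f_N\,\psi(x)=2c\,\CHP\;\EE\big[b(R)\,\psi(X)\big].
 \label{eq:rep}
\end{equation}
This representation is exact. The nonlinearity is contained in $\kappa$.

\section{Analytical results for the spectrum}\label{sec:analytical}

\subsection{The limiting spectrum}

Suppose first that every scalar decays at the moment of its creation, so that the neutrino momentum is $X_0=B(z,r_0)+zU$. This amounts to replacing $\CG r^2f_S$ by $\CHP We^{-E}$ in Eq.~\eqref{eq:master}, which gives
\begin{equation}
 x^2f_*(x)=2\CHP\int_0^\infty\!\dd r\,rK_1(r)\,e^{-x-r^2/(4x)} .
\end{equation}
Its moments follow from two standard integrals~\cite[3.471.9 and 6.576.4]{GR}:
\begin{equation}
 \int_0^\infty\!\dd x\,x^{n+2}f_*=2^{1-n}\CHP\int_0^\infty\!\dd r\,r^{n+2}K_1K_{n+1}
 =\pi\CHP\frac{\Gamma(n+\frac52)\Gamma(n+\frac32)}{\Gamma(n+3)} .
\end{equation}
After normalisation,
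\begin{equation}
 \av{x^n}_*=\frac{\Gamma(n+\frac52)}{\Gamma(\frac52)}\cdot\frac{2\,\Gamma(n+\frac32)}{\Gamma(\frac32)\Gamma(n+3)} .
 \label{eq:moments}
\end{equation}
This holds for ${\rm Re}\,n>-3/2$ and thus determines the distribution. The first factor belongs to a variable $G$ with density $G^{3/2}e^{-G}/\Gamma(\frac52)$, which is the familiar spectrum from the decay of a thermal parent. The second belongs to a variable $\epsilon\in[0,1]$ with density $\frac8\pi\sqrt{\epsilon(1-\epsilon)}$. Hence $X_0$ is distributed as $\epsilon G$, with independent factors, and its density is
\begin{equation}
 \frac{32}{3\pi^{3/2}}\,x^{3/2}\int_0^1\!\dd\epsilon\,\frac{\sqrt{1-\epsilon}}{\epsilon^2}\,e^{-x/\epsilon}.
\end{equation}
The substitution $1/\epsilon=(1+\cosh t)/2$ turns the integral into $\frac12e^{-x/2}\int_0^\infty\dd t\,(\cosh t-1)\,e^{-(x/2)\cosh t}$. We obtain
\begin{equation}
 \boxed{\;f_*(x)=\CHP\sqrt{\frac\pi x}\;e^{-x/2}\Big[K_1\Big(\frac x2\Big)-K_0\Big(\frac x2\Big)\Big]\;}
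 \label{eq:fstar}
\end{equation}
with $\av{x}_*=5/4$ and $\av{x^2}_*=175/64$.

\subsection{The bound for all couplings}

\begin{theorem}\label{thm:main}
Let $f_N$ be given by Eqs.~\eqref{eq:scalar} and~\eqref{eq:master}, with any $\CHP>0$ and $\CG>0$. For every non-decreasing function $\psi$ on $[0,\infty)$,
\begin{equation}
 \av{\psi(x)}\ge\av{\psi(x)}_* .
 \label{eq:main}
\end{equation}
In particular, the fraction of sterile neutrinos below any given momentum is at most that in $f_*$, and
\begin{equation}
 \av{x}\ge\frac54,\qquad\av{x^2}\ge\frac{175}{64}.
\end{equation}
If $\psi$ is continuous and grows at most polynomially, equality is approached for $\CG\to\infty$ at any fixed $\CHP$.
\end{theorem}

The proof rests on two lemmas. The first says that decays steadily gain on annihilations, whatever the couplings.

\begin{lemma}\label{lem:branching}
For the solution of Eq.~\eqref{eq:scalar}, $I(r)/r^2$ is strictly decreasing. Hence $b(r)$ is increasing.
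\end{lemma}

The second concerns only the creation of scalars. It is needed because a faster scalar does not always have faster decay products: those emitted backwards are slower.

\begin{lemma}\label{lem:birth}
For every non-decreasing function $\psi$, both $\EE[\psi(r_0)\,|\,z]$ and $\EE[\psi(X_0)\,|\,z]$ are non-decreasing in $z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $\psi\ge0$ and, by monotone convergence, bounded. Define
\begin{equation}
 P(z,r_0)=\EE[b(R)\,|\,z,r_0],\qquad
 \Psi(z,r_0)=\int_0^1\!\dd U\,\psi\big(B(z,r_0)+zU\big).
\end{equation}
The removal rate $\kappa/E$ decreases with $z$. At fixed $\mathcal E$, the time $R$ therefore increases with both $z$ and $r_0$. By Lemma~\ref{lem:branching}, $P$ is non-decreasing in both arguments. Since $B$ increases with $r$, the function $\Psi$ is non-decreasing in $r_0$, and $X\ge X_0$.

We now use Chebyshev's inequality: two non-decreasing functions of one random variable have non-negative covariance. We apply it first to $r_0$ at fixed $z$ and then to $z$, following a standard argument for associated variables~\cite{Lehmann,EPW}:
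\begin{equation}
 \EE[b(R)\psi(X)]\ \ge\ \EE[P\Psi]\ \ge\ \EE\big[\,\EE[P|z]\;\EE[\Psi|z]\,\big]\ \ge\ \EE[P]\;\EE[\Psi].
\end{equation}
The last step is allowed because, by Lemma~\ref{lem:birth}, both conditional averages are non-decreasing in $z$. Dividing by $\EE[P]=\EE[b(R)]$ and using Eq.~\eqref{eq:rep} proves Eq.~\eqref{eq:main}.

To prove optimality, let $p_{\rm d}=\EE[b(R)]$ be the fraction of scalars that decay. The number that annihilate is $\CHP\int I^2\dd r$, so
\begin{equation}
 1-p_{\rm d}=\frac1c\int_0^\infty\!\dd r\,I^2,\qquad
 I(r)\le\CHP\min\Big(r,\frac cr\Big).
 \label{eq:pd}
\end{equation}
The second bound on $I$ follows from $E\ge r$ and $\int\dd z\,z^2f_S\le c\,\CHP$. For $\CG\to\infty$, Eq.~\eqref{eq:duhamel} gives $I(r)\to0$ at each $r$, and dominated convergence gives $p_{\rm d}\to1$.

Let $X_{\rm lin}$ be the momentum obtained from the same $(z,r_0,\mathcal E,U)$ with $\kappa$ replaced by $\CG r^2$. Then $X\le X_{\rm lin}$. The variable $X_{\rm lin}$ has finite moments of all orders, and it decreases to $X_0$ as $\CG\to\infty$. For $\psi\ge0$ as in the last part of the theorem,
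\begin{equation}
 \av{\psi}_*\le\av{\psi}\le\frac{\EE[\psi(X_{\rm lin})]}{p_{\rm d}}\longrightarrow\av{\psi}_* .\qedhere
\end{equation}
\end{proof}

\subsection{The freeze-in regime at finite lifetime}

Equation~\eqref{eq:pd} attaches an error bound to the freeze-in yield of Ref.~\cite{MT}. For every $\CG$, the ratio of number density to entropy density is
\begin{equation}
 Y_N=\frac{135}{64\pi^2}\frac{\CHP}{g_*}\,p_{\rm d},\qquad
 0\le1-p_{\rm d}\le\frac43\sqrt c\;\CHP^2<1.3\,\CHP^2 .
\end{equation}
Annihilations are thus negligible for $\CHP\ll1$. In this regime we can also say how the spectrum heats up as the lifetime grows.

\begin{proposition}\label{prop:lifetime}
If annihilations are dropped, $\kappa=\CG r^2$, then for every $\CG>0$
\begin{equation}
 \frac{175}{64}+\frac1{2\CG}\ \le\ \av{x^2}\ \le\ \frac{175}{64}+\frac1{2\CG}+\frac{0.95}{\CG^{2/3}} .
 \label{eq:lifetime}
\end{equation}
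\end{proposition}

\begin{proof}
Averaging over $U$ gives $\EE[X^2|z,R]=z^2/3+R^2/4$. Hence $\av{x^2}=175/64+\EE[R^2-r_0^2]/4$. The density of $R$ is $\CG r^2/E$ times the survival probability, so
\begin{equation}
 \EE[R^2-r_0^2]=\EE\int_{r_0}^R2r\,\dd r=\frac2{\CG}\,\EE\left[\frac{E(z,R)}R\right].
\end{equation}
The Lorentz factor $E/R$ lies between $1$ and $1+z/R$. From $r^2/E\le r^2/z$ we have $R^3\ge3z\mathcal E/\CG$. We also have $\EE[z^2]\le3\,\EE[X_0^2]$ and $\EE[\mathcal E^{-1/3}]=\Gamma(\frac23)$. Jensen's inequality then gives
\begin{equation}
 \EE[z/R]\le\Gamma(\tfrac23)\Big(\frac{175}{64}\,\CG\Big)^{1/3}<1.9\,\CG^{1/3}.\qedhere
\end{equation}
\end{proof}

The two sides of Eq.~\eqref{eq:lifetime} never differ by more than a factor of $1.58$. They fix the root-mean-square momentum to within $12\%$ for all lifetimes, and they become asymptotically exact for both prompt and late decays.

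\subsection{Light scalars and varying degrees of freedom}

Lighter scalars are also produced by Higgs decays and by annihilations of gauge bosons and top quarks~\cite{AS,KMT}. For Maxwell-Boltzmann statistics, detailed balance puts the rate per volume of any such pair production in the form
\begin{equation}
 \int\frac{\dd^3p_1}{E_1}\frac{\dd^3p_2}{E_2}\,\mathcal K(\mu^2)\,e^{-(E_1+E_2)/T},\qquad\mathcal K\ge0 .
 \label{eq:general}
\end{equation}
Here $p_{1,2}$ and $E_{1,2}$ are the physical momenta and energies of the scalars, and $\mu$ is their invariant mass. The decay $h\to SS$ corresponds to $\mathcal K\propto\delta(\mu^2-m_h^2)$.

We now let the energy and entropy degrees of freedom, $g_*$ and $g_{*S}$, depend on $T$, with finite limits at high temperature. We normalise the scale factor $a$ so that $u\equiv aT\to1$ at early times, and we define $x=ap$. For constant $g_{*S}$ this is the previous definition.

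\begin{theorem}\label{thm:general}
Let scalars of any mass freeze in during radiation domination at the rate~\eqref{eq:general}, with a temperature-independent $\mathcal K$ and a finite total yield. Let them propagate freely until they decay into $NN$, with any lifetime. Assume that entropy is conserved, and that $g_{*S}$ and $g_*^3/g_{*S}^2$ are non-decreasing functions of $T$. Then
\begin{equation}
 \av{\psi(x)}\ge\EE[\psi(G/2)]
\end{equation}
for every non-decreasing convex $\psi$. In particular, $\av{x}\ge5/4$ and $\av{x^2}\ge35/16$. The bound is approached for constant degrees of freedom, prompt decays and $\mathcal K$ concentrated at threshold.
\end{theorem}

The condition on the degrees of freedom holds, for example, whenever $g_*=g_{*S}$ does not increase with time.

\begin{proof}
Equation~\eqref{eq:X} holds in comoving variables with $r=am_S$, so a delay can only raise $x$. It suffices to treat prompt decays at fixed $\mu$.

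By two-body phase space, the total four-momentum $P$ of the pair has the weight $e^{-P^0/T}\dd^3P/P^0$. In the rest frame of the pair, the scalars are emitted isotropically with velocity $\beta=(1-4m_S^2/\mu^2)^{1/2}$. A neutrino has an isotropic direction in this frame and an independent energy $\epsilon\mu/2$, with $\epsilon$ uniform on $[\frac{1-\beta}2,\frac{1+\beta}2]$. Boosts are linear, so $x=\epsilon q$. Here $q$ is independent of $\epsilon$ and is the comoving momentum of a massless particle with energy $\mu/2$ in the pair frame. The same rescaling was used for thermal parents in Refs.~\cite{HT,BHNT}.

The production rate of that particle, per volume and per unit physical momentum $p$, is proportional to $T\exp[-p/T-\mu^2/(4pT)]$. With $\mathcal H$ the Hubble rate, the density of $q$ is therefore proportional to
\begin{equation}
 \int_0^\infty\!\dd a\,a^2\,w(a)\exp\Big[-\frac qu-\frac{\mu^2a^2}{4qu}\Big],\qquad
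 w=\frac T{a\mathcal H}\propto\frac{g_{*S}^{1/3}}{g_*^{1/2}} .
\end{equation}
By assumption, $u\ge1$, and both $u$ and $w$ are non-decreasing in $a$. Setting $a=\alpha\sqrt q$ gives
\begin{equation}
 q^{3/2}e^{-q}\int_0^\infty\!\dd\alpha\,\alpha^2\,w\exp\Big[q\Big(1-\frac1u\Big)-\frac{\mu^2\alpha^2}{4u}\Big],
\end{equation}
with $u$ and $w$ evaluated at $\alpha\sqrt q$. The integrand is non-decreasing in $q$. The density of $q$ is thus that of $G$ times a non-decreasing function, and Chebyshev's inequality gives $\EE[\psi(\epsilon q)]\ge\EE[\psi(\epsilon G)]$. Finally, $\EE[\epsilon]=1/2$, so Jensen's inequality gives $\EE[\psi(\epsilon G)]\ge\EE[\psi(G/2)]$. For constant degrees of freedom $q$ is distributed as $G$, and at threshold $\epsilon=1/2$.
\end{proof}

This provides an independent check of Eq.~\eqref{eq:fstar}. For constant $\mathcal K$ and $g_*$, the yield is distributed as $\beta\mu^{-3}\dd\mu^2\propto\beta^2(1-\beta^2)^{-1/2}\dd\beta$. Averaging the uniform distribution of $\epsilon$ with this weight gives a density proportional to $\sqrt{\epsilon(1-\epsilon)}$, in agreement with Eq.~\eqref{eq:moments}.

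\section{Aspects of structure formation}\label{sec:structure}

Theorem~\ref{thm:main} applies to the average of any quantity that grows with momentum. One example is the free-streaming distance, measured from a common starting time. Because such averages can fail for spectra with two peaks~\cite{MT,KMT}, we now bound the transfer function itself.

We use the linearised equation for non-relativistic, collisionless DM~\cite{Gilbert}, in a form equivalent to Eqs.~(1.9) and~(1.10) of Ref.~\cite{ADM}. It neglects baryon perturbations and starts after the mode $k$ has entered the horizon. With the scale factor now equal to one today and $\dd\tau=\dd t/a^2$, it reads
\begin{equation}
\begin{split}
 \delta(\tau)={}&\big[\delta_i+\delta_i'(\tau-\tau_i)\big]\,\varphi\big(k(\tau-\tau_i)\big)\\
 &+\int_{\tau_i}^\tau\!\dd\tau'\,V(\tau')\,(\tau-\tau')\,\varphi\big(k(\tau-\tau')\big)\,\delta(\tau').
\end{split}
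 \label{eq:gilbert}
\end{equation}
Here $V=4\pi G_{\rm N}a^4\rho_{\rm DM}>0$. The initial data $\delta_i,\delta_i'\ge0$ describe the growing mode and are taken to be those of cold DM. The spectrum enters only through
\begin{equation}
 \varphi(\zeta)=\av{\sinc(\zeta v_0x)},\qquad\sinc t=\frac{\sin t}t,\qquad v_0=\frac{T_{N,0}}{m_N},
\end{equation}
where $T_{N,0}$ is the plasma temperature at production, redshifted to today. The transfer function $\mathcal T(k)$ is the ratio of $\delta$ to the solution with $\varphi=1$.

Since $\sinc$ oscillates, we introduce its monotone envelope and the corresponding kernel,
\begin{equation}
 \Sigma(t)=\sup_{t'\ge t}|\sinc t'|,\qquad\bar\varphi(\zeta)=\av{\Sigma(\zeta v_0x)}_* .
\end{equation}
Let $\overline{\mathcal T}(k)$ be the transfer function obtained from Eq.~\eqref{eq:gilbert} with $\bar\varphi$ in place of $\varphi$.

\begin{proposition}\label{prop:envelope}
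Within Eq.~\eqref{eq:gilbert}, every spectrum of Theorem~\ref{thm:main} satisfies
\begin{equation}
 |\mathcal T(k)|\le\overline{\mathcal T}(k)\qquad\text{for all }k .
\end{equation}
The envelope does not depend on $\CHP$ or $\CG$, and it is non-decreasing in $m_N$. For fixed initial data and $\tau_i$, it agrees with the transfer function of $f_*$ to all orders in an expansion in small $kv_0$.
\end{proposition}

\begin{proof}
The function $-\Sigma$ is non-decreasing. Theorem~\ref{thm:main} therefore gives $|\varphi|\le\av{\Sigma(\zeta v_0x)}\le\bar\varphi$. Iterating the Volterra equation~\eqref{eq:gilbert} yields a convergent series of integrals over products of $\varphi$, with non-negative weights. Replacing each factor by $\bar\varphi$ bounds the modulus of every term. The same argument gives the monotonicity in $m_N$, because $\bar\varphi$ decreases with $v_0$.

Finally, $\Sigma=\sinc$ on $[0,5/2]$, since $\sinc(5/2)>0.23$ exceeds all later extrema in modulus. The difference between $\bar\varphi$ and the kernel of $f_*$ is thus at most twice the fraction of $f_*$ above $x=5/(2\zeta v_0)$. This fraction is exponentially small as $\zeta v_0\to0$.
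\end{proof}

Suppose a criterion rejects models whose power lies below a limiting curve over a given range of $k$. If $\overline{\mathcal T}$ fails this test for some mass, then all couplings fail it for that mass and for every smaller one. This includes the spectra with two peaks.

\section{Mass limits and range of validity}\label{sec:results}

\subsection{Limits on the sterile neutrino mass}

At leading order in $kv_0$, the suppression of power depends only on $v_0^2\av{x^2}$. Limits on a thermal relic of mass $m_{\rm th}$ are therefore commonly translated by matching velocity dispersions~\cite{KY,BGP,DL}. For $\Omega_{\rm DM}h^2=0.12$, the relic has the temperature $T_\nu(11.3\,{\rm eV}/m_{\rm th})^{1/3}$, where $T_\nu$ is that of the active neutrinos. Its root-mean-square momentum is $[15\zeta(5)/\zeta(3)]^{1/2}=3.60$ times its temperature. With $T_{N,0}=(10.75/106.75)^{1/3}T_\nu$, the criterion becomes
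\begin{equation}
 m_N\gtrsim5.87\,{\rm keV}\,\sqrt{\av{x^2}}\,\Big(\frac{m_{\rm th}}{5.7\,{\rm keV}}\Big)^{4/3},
 \label{eq:mass}
\end{equation}
where the reference value is the Lyman-$\alpha$ limit of Ref.~\cite{Irsic}. For $m_{\rm th}=5.7$~keV we obtain:
\begin{center}
\begin{tabular}{lcc}
\hline
Case & $\av{x^2}$ & $m_N$\\
\hline
Decay of a thermal parent (known) & $35/4$ & $\gtrsim17.4$ keV\\
Heavy scalar, all couplings (Theorem~\ref{thm:main}) & $\ge175/64$ & $\gtrsim9.7$ keV\\
Frozen-in scalar of any mass (Theorem~\ref{thm:general}) & $\ge35/16$ & $\gtrsim8.7$ keV\\
\hline
\end{tabular}
\end{center}
On the freeze-in branch, Proposition~\ref{prop:lifetime} strengthens the second entry to
\begin{equation}
 m_N\gtrsim9.7\,{\rm keV}\,\sqrt{1+\frac{32}{175\,\CG}} .
\end{equation}

The bounds on $\av{x^2}$ are rigorous, but the conversion into masses is approximate. The spectrum $f_*$ is broader than a Fermi-Dirac one, with $\av{x^4}/\av{x^2}^2=4.75$ instead of $2.37$. We therefore expect a comparison at finite $k$ to give a somewhat weaker limit than Eq.~\eqref{eq:mass}. The envelope of Proposition~\ref{prop:envelope} is suited to such a comparison, but we have not evaluated it numerically. The input $m_{\rm th}$ also depends on the data set and on the model of the intergalactic medium. The value of $3.3$~keV found in Ref.~\cite{XYZ}, for instance, would lower $9.7$~keV to $4.7$~keV.

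\subsection{Validity of the kinetic equations}\label{sec:validity}

Theorem~\ref{thm:main} involves no approximation beyond Eqs.~\eqref{eq:scalar} and~\eqref{eq:master}. These equations neglect quantum statistics, thermal masses, inverse decays $NN\to S$, active-sterile mixing, and decays of $S$ into Standard Model particles. They also neglect elastic scattering of scalars on Higgs bosons, which is of the same order in $\lambda$ as annihilation. Our proof does not extend to these effects. Number-changing self-interactions are excluded too, and they can cool a dark sector~\cite{CHL}.

Theorem~\ref{thm:general} removes the restrictions on the scalar mass and on $g_*$, but only for freeze-in. It also does not cover a change of the production amplitudes at the electroweak crossover, which Ref.~\cite{KMT} includes numerically.

\section{Conclusions \& outlook}\label{sec:conclusions}

The nonlinear kinetic equations for sterile neutrino production from a heavy singlet scalar have a coldest spectrum, given by Eq.~\eqref{eq:fstar}. No choice of portal coupling and decay width puts a larger fraction of particles below any momentum, and the bound is approached when the scalar decays promptly. The smallest possible average momentum is $5T/4$, half of the value for decays in equilibrium. The same floor holds for frozen-in scalars of any mass under the assumptions of Theorem~\ref{thm:general}.

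Since the heavy-scalar result orders entire distributions, it also yields an envelope for the transfer function. A lower limit on the mass can then be obtained from one curve per mass, without scanning the couplings. Natural next steps are to confront this envelope with data and to include elastic scattering in Lemma~\ref{lem:branching}.

\appendix

\section{Appendix: Monotonicity of the decay probability}\label{app:branching}

Here we prove Lemma~\ref{lem:branching}. Pointwise bounds on the growth of $f_S$ require a bound on how fast $\kappa$ can fall, and conversely. We establish both together by showing that neither can be the first to fail.

\subsection{Notation and evolution equations}

Let $D=r\,\partial_r$ at fixed $z>0$, and let $s=r/E\in(0,1)$. Then $DE=rs$ and $Ds=s(1-s^2)$. Define
\begin{equation}
 M(r)=\frac{rK_2(r)}{K_1(r)}=2+\frac{rK_0(r)}{K_1(r)} .
\end{equation}
We need four properties:
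\begin{equation}
 DW=-(M-2)W,\qquad M\ge2,\qquad M\ge r+\tfrac32,\qquad DM\ge0 .
 \label{eq:Mprops}
\end{equation}
The first follows from $(rK_1)'=-rK_0$, and the second is immediate. For the third, note that $M$ is the mean of $E$ with the weight $z^2e^{-E}\dd z/E$. In terms of $v=E-r$, this weight is $v^{1/2}e^{-v}\dd v$ times the increasing factor $(v+2r)^{1/2}$, so the mean of $v$ is at least $3/2$. For the fourth, $DM=r^2(K_0K_2/K_1^2-1)$. This is non-negative by the Cauchy-Schwarz inequality applied to $K_\nu=\frac12\int_{-\infty}^\infty\dd t\,e^{\nu t-r\cosh t}$.

We introduce
\begin{equation}
 \Lambda=\frac{\CHP\,sWe^{-E}}{f_S}>0,\qquad
 \theta=\frac{Df_S}{f_S}=\Lambda-s\kappa,\qquad
 \chi=\theta+rs-2,\qquad Q=\Lambda\chi,
\end{equation}
and two functions of $r$ alone,
\begin{equation}
 \Phi=D\kappa+M\kappa,\qquad\bar Q=M^2-M-\tfrac32 .
\end{equation}
By Eq.~\eqref{eq:Mprops}, $\bar Q$ is non-decreasing and at least $1/2$. Direct differentiation gives
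\begin{align}
 D\Lambda&=(1-s^2-M)\Lambda-Q,\label{eq:DLambda}\\
 D(s\kappa)&=(1-s^2-M)s\kappa+s\Phi,\\
 D\theta&=(1-s^2-M)\theta-Q-s\Phi,\label{eq:Dtheta}\\
 D\chi&=(1-s^2-M)(\chi+2)+(1+M)rs-Q-s\Phi .\label{eq:Dchi}
\end{align}

An overline on a $z$-dependent quantity will denote its average with the weight $h/I$, where $h=z^2f_S/E$. We set
\begin{equation}
 \eta=\frac{Dh}h=\theta-s^2,\qquad m=\overline\eta=\frac{DI}I .
\end{equation}
The goal is to show that $m<2$. In this notation,
\begin{equation}
 \Phi=\CHP I\,(m+M)+\CG r^2(2+M).
 \label{eq:Phi}
\end{equation}

\subsection{The proof}

\paragraph{Step 1: early times.}
For $r\to0$ at fixed $z$, Eq.~\eqref{eq:duhamel} gives $f_S\sim\CHP\,re^{-z}/z$. Hence $\Lambda\to1$, $\theta\to1$ and $Q\to-1$. For each $z$, the inequalities $\theta<2$ and $Q<\bar Q$ thus hold at sufficiently small $r$.

Moreover, $\theta>-\kappa$ implies $m>-\kappa-1$, while $\kappa\le\CG r^2+\CHP^2r$. So $m>-2\ge-M$ at small $r$, and Eq.~\eqref{eq:Phi} shows that $\Phi>0$ there.

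\paragraph{Step 2: if $\Phi\ge0$ on $(0,r_1]$, then $\theta<2$ and $Q<\bar Q$ on $(0,r_1]$ for every $z$.}
Fix $z$. At a first time with $\theta=2$ we would need $D\theta\ge0$. But there $Q=\Lambda rs>0$, so Eq.~\eqref{eq:Dtheta} gives $D\theta<0$. Hence $\theta<2$.

At a first time with $Q=\bar Q$ we would need $DQ\ge D\bar Q\ge0$. There $\chi>0$, and Eq.~\eqref{eq:DLambda} gives $D\Lambda<0$. Using $rs\le r\le M-\frac32$ in Eq.~\eqref{eq:Dchi}, we find
\begin{equation}
 D\chi\le-2(M-1)+(1+M)\big(M-\tfrac32\big)-\bar Q=2-\tfrac32M<0 .
\end{equation}
Thus $DQ=\chi D\Lambda+\Lambda D\chi<0$, which is a contradiction.

\paragraph{Step 3: $\Phi$ never vanishes.}
Suppose that $r_1$ is its first zero, so that $D\Phi(r_1)\le0$. At $r_1$, Eq.~\eqref{eq:Phi} gives $m<-M$, and Step~2 gives $Q<\bar Q$ for all $z$. From Eq.~\eqref{eq:Dtheta} with $\Phi=0$ and $D(s^2)=2s^2(1-s^2)$,
\begin{align}
 \frac{D^2h}h=\eta^2+D\eta&=\eta^2-s^2\eta+s^4+(1-M)\eta-(1+M)s^2-Q\nonumber\\
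 &\ge\big(\eta-\tfrac12s^2\big)^2+(1-M)\eta-(1+M)s^2-\bar Q .
\end{align}
We average over $z$, write $\sigma=\overline{s^2}\in(0,1)$, and apply Jensen's inequality to the square:
\begin{align}
 \frac{D^2I}I&\ge m^2+(1-M)m-(m+M)\sigma-\sigma-\bar Q\nonumber\\
 &\ge m^2+(1-M)m-1-\bar Q .
\end{align}
On the other hand,
\begin{equation}
 D\Phi=\CHP\big(D^2I+M\,DI+I\,DM\big)+\CG r^2\big(4+2M+DM\big).
\end{equation}
Dropping the non-negative terms and using $m<-M\le-2$ gives
\begin{equation}
 D\Phi\ge\CHP I\,\big(m^2+m-1-\bar Q\big)\ge\CHP I\,\big(M^2-M-1-\bar Q\big)=\tfrac12\CHP I>0 .
\end{equation}
This contradicts $D\Phi(r_1)\le0$.

\paragraph{Step 4: conclusion.}
We have shown that $\Phi>0$ for all $r$. By Step~2, $\theta<2$ everywhere. Hence $m=\overline{\theta-s^2}<2$, and $I/r^2$ is strictly decreasing.\hfill$\square$

\section{Appendix: Correlations at the time of creation}\label{app:birth}

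Here we prove Lemma~\ref{lem:birth}, writing $r$ for $r_0$. At fixed $z>0$, the creation time has the density $\varrho(r|z)\propto rK_1(r)e^{-E}/E$. It satisfies
\begin{equation}
 \partial_r\partial_z\ln\varrho=\frac{zr}{E^3}+\frac{2zr}{E^4}>0 .
\end{equation}
So $\partial_z\ln\varrho$ increases with $r$, and its conditional mean is zero. For any non-decreasing $\psi$, Chebyshev's inequality gives
\begin{equation}
 \frac{\dd}{\dd z}\EE[\psi(r)|z]={\rm Cov}\big(\psi(r),\partial_z\ln\varrho\,\big|\,z\big)\ge0 .
\end{equation}
This is the first claim.

For the second claim it suffices, by approximation, to take $\psi$ smooth, with $\psi'\ge0$ of compact support. With $\Psi$ as in the proof of Theorem~\ref{thm:main},
\begin{equation}
 \frac{\dd}{\dd z}\EE[\psi(X_0)|z]=\EE[\partial_z\Psi\,|\,z]+{\rm Cov}\big(\Psi,\partial_z\ln\varrho\,\big|\,z\big).
\end{equation}
The covariance is again non-negative, because $\Psi$ is non-decreasing in $r$.

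In the remaining term we use $\partial_zB=-B/(2B+z)$ and change variables from $r$ to $B$. Since $E=2B+z$ and $r\,\dd r=2E\,\dd B$, the density of $B$ is
\begin{equation}
 \omega(B)\propto K_1\big(2\sqrt{B(B+z)}\big)\,e^{-2B},
\end{equation}
which is decreasing. With $t=B+zU$ we obtain
\begin{equation}
 \EE[\partial_z\Psi\,|\,z]=\frac1z\int_0^\infty\!\dd t\,\psi'(t)\int_{\max(0,t-z)}^t\!\dd B\;\omega(B)\left[\frac{t-B}z-\frac B{2B+z}\right].
\end{equation}
The bracket also decreases with $B$. By Chebyshev's inequality, the inner integral is at least the mean of $\omega$ over the interval times the unweighted integral of the bracket. It remains to show that the latter is non-negative.

For $t\ge z$, the first term of the bracket integrates to $z/2$. The second integrates to less than $z/2$, because $B/(2B+z)<1/2$. For $t<z$, the first term integrates to $t^2/(2z)$. The second integrates to at most $t^2/(2z)$, because $B/(2B+z)\le B/z$. This proves the second claim.\hfill$\square$

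\end{document}
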